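\documentclass{amsart}
\usepackage{amssymb,amsmath,enumitem,hyperref}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\upshape(\arabic*)},leftmargin=2.5pc}

\newcommand{\cc}{\mathfrak c}
\newcommand{\Sig}[1]{\boldsymbol{\Sigma}^0_{#1}}
\newcommand{\PI}[1]{\boldsymbol{\Pi}^0_{#1}}
\newcommand{\na}{\subseteq_{\mathrm{na}}}
\newcommand{\ind}[1]{\downarrow_{#1}}
\newcommand{\bnf}[1]{\trianglelefteq_{#1}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dep}{\operatorname{dp}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\dom}{\operatorname{dom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
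\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\begin{document}

\title{The optimal bounds in the descriptive Main Gap Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mangraviti and Motto Ros bounded by $4d$ the Borel rank of isomorphism on the $\kappa$-sized models of a classifiable shallow theory of depth $d$, for $\kappa^{<\kappa}=\kappa>2^{\aleph_0}$. We determine the greatest and the least value of this rank for every uncountable $\kappa=\kappa^{<\kappa}$ and every countable $d\geq2$. For theories with quantifier elimination the two values differ by at most $4$. Each level of depth contributes $2$ or $3$ to the rank, according to an explicit condition on $\kappa$. If $\kappa>2^{\aleph_0}$ is a successor cardinal and $d$ is an infinite successor ordinal, the two values agree, and we obtain the exact rank for every such theory. Without quantifier elimination the optimal upper bound $\beta$ becomes $\omega+\beta$.
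\end{abstract}

\maketitle

\section{Introduction}

\emph{Throughout, $T$ is a countable complete theory with infinite models, $\kappa=\aleph_\gamma$ is an uncountable cardinal with $\kappa^{<\kappa}=\kappa$, and $\cc=2^{\aleph_0}$. Except in Theorem~\ref{thm:lang} and Section~\ref{sec:lang}, theories are \textbf{Morleyized}: they eliminate quantifiers in a relational language.}

A theory is \emph{classifiable} if it is superstable with NDOP and NOTOP. Each model of such a theory is prime over an independent tree of countable submodels \cite{Sh90,SB89}. The theory is \emph{shallow} if these decomposition trees are well-founded, and its \emph{depth} is then the supremum of their ranks, a countable ordinal by \cite{La85}. We count depth as in \cite{HHL00}. Thus an infinite set has depth $1$, and an equivalence relation with infinitely many classes, all infinite, has depth $2$. Classifiable shallow theories form the structure side of Shelah's Main Gap.

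Let $\cong^\kappa_T$ be isomorphism on the models of $T$ with domain $\kappa$. Let $B(\kappa,T)$ be its rank in the $\kappa^+$-Borel hierarchy, or $\infty$ if it is not Borel. Friedman, Hyttinen and Kulikov \cite{FHK14} showed that Borelness detects the Main Gap when $\kappa>\cc$, and asked how the rank relates to the depth. Mangraviti and Motto Ros gave the following answer.

\begin{theorem}[{\cite[Theorem 1.9]{MM21}}]\label{thm:MM}
Suppose $\kappa>\cc$. A classifiable shallow theory $T$ of depth $d$ has $B(\kappa,T)\leq4d$, and every other theory has $B(\kappa,T)=\infty$.\footnote{Morleyization is not mentioned in \cite{MM21}, but Theorem~\ref{thm:lang} shows that it is needed. When $d$ is a limit ordinal, the bound must also be read with the convention that raises infinite depths by one; see Proposition~\ref{prop:positions}.}
\end{theorem}

Later work has treated Borel reducibility \cite{Mo23} and cardinals with $\kappa^{<\kappa}>\kappa$ \cite{HMV25}. Here we settle the quantitative problem left by Theorem~\ref{thm:MM} and \cite[Question 1.6]{MM21}.

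\begin{question}
Given $\kappa$ and $d$, what are the least and the greatest value of $B(\kappa,T)$ among classifiable shallow theories of depth $d$?
\end{question}

The answer depends on $\kappa$. Put $\theta=|\gamma|+\aleph_0$ and
\[
l_n=\beth_{n-2}(\theta^{|\gamma|})\quad(2\leq n<\omega),\qquad
u_0=\cc,\qquad u_n=\beth_{n-1}(\theta^{\cc})\quad(1\leq n<\omega).
\]
For $\omega\leq\alpha<\omega_1$ put $l_\alpha=u_\alpha=\beth_{\alpha+1}(\theta)$. These are the familiar lower and upper estimates for the spectrum at depth $\alpha$ \cite[Section 2]{HHL00}. If $\kappa$ is a successor cardinal, let
\[
k^-=\min\{\alpha\geq2\mid l_\alpha\geq\kappa\},\qquad k^+=\min\{\alpha\mid u_\alpha\geq\kappa\},
\]
with $\min\emptyset=\omega_1$. If $\kappa$ is a limit cardinal, let $k^-=k^+=\omega_1$. Since $l_\alpha\leq u_\alpha$ and $u_n\leq l_{n+3}$, we have $k^+\leq k^-\leq k^++3$, and $k^-=k^+$ unless both are finite. Finally, for $\delta$ zero or a limit ordinal and $n<\omega$, let
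\[
\rho_k(\delta+n)=\delta+2n+|\{i<n\mid\delta+i\geq k\}|.
\]
So $\rho_k$ grows in steps of $2$ below $k$ and in steps of $3$ from $k$ on. Products are ordinal products, so that $2(\delta+n)=\delta+2n$.

\begin{theorem}[Optimal descriptive Main Gap]\label{thm:main}
Let $\kappa=\kappa^{<\kappa}$ be uncountable.
\begin{enumerate}
\item $\cong^\kappa_T$ is $\kappa^+$-Borel if and only if $T$ is classifiable shallow.
\item If $T$ is classifiable shallow of depth $d\geq2$, then
\[
B^-(\kappa,d)\leq B(\kappa,T)\leq B^+(\kappa,d),
\]
where $B^-$ and $B^+$ are given in Table~\ref{tab:main}.
\item Both bounds are attained, for every $\kappa$ and every countable $d\geq2$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}
\hline
 & $B^-(\kappa,d)$ & $B^+(\kappa,d)$\\ \hline
$\kappa$ a limit cardinal, or $d$ a limit ordinal & $2d$ & $2d+1$\\ \hline
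$\kappa>\cc$ a successor cardinal, $d=\alpha+1$ & $\rho_{k^-}(\alpha)+3$ & $\rho_{k^+}(\alpha)+3$\\ \hline
$\kappa=\cc$ a successor cardinal, $d=\alpha+1$ & $\rho_{k^-}(\alpha)+3$ & $3d+1$\\ \hline
\end{tabular}
\medskip
\caption{The least and the greatest Borel rank at depth $d\geq2$.}\label{tab:main}
\end{table}

For finite $d$ and $k$ we have $\rho_k(d-1)+3=\max\{2d+1,3d-k\}$. For example, under $\mathsf{GCH}$ the optimal bounds for $2\leq m,d<\omega$ are
\[
\max\{2d+1,\,3d-m-2\}\leq B(\aleph_m,T)\leq\max\{2d+1,\,3d-m+1\}.
\]
In many cases the two bounds agree.

\begin{cor}\label{cor:exact}
Let $\kappa>\cc$ be a successor cardinal, and let $T$ be classifiable shallow of depth $d=\alpha+1\geq2$. If $d$ is infinite, or if $|\gamma|^\cc=|\gamma|$, then $B(\kappa,T)=\rho_{k^+}(\alpha)+3$. If $\beth_{\omega_1}(\theta)\leq\kappa$, then $B(\kappa,T)=2d+1$.
\end{cor}

The effect of the language can also be computed exactly.

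\begin{theorem}\label{thm:lang}
Among classifiable shallow theories of depth $d\geq2$ in arbitrary countable relational languages, the least value of $B(\kappa,T)$ is $B^-(\kappa,d)$ and the greatest is $\omega+B^+(\kappa,d)$.
\end{theorem}

Section~\ref{sec:prelim} collects the background. Section~\ref{sec:upper} proves the upper bounds. It is known from Shelah's structure theory that models of a classifiable theory are determined by their theory in $\mathcal L_{\infty\omega_1}$ with dimension quantifiers (see \cite{BH06}). We need a version of this in which every quantifier can be counted, although the pieces of a decomposition are not unique. It comes from a lemma on coloured matroids. Section~\ref{sec:lower} proves the lower bounds. It combines back-and-forth relations of the kind used for countable structures \cite{AK00} with a form of the quasi-isomorphism method of Shelah and Harrington--Makkai \cite{Sh90,HM85}. Section~\ref{sec:optimal} gives the extremal examples. Section~\ref{sec:further} proves Theorem~\ref{thm:lang} and finds the optimal bound at depth $1$. When $B^-<B^+$, we do not determine which value a given theory takes.

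\section{Preliminaries}\label{sec:prelim}

\subsection{Generalized descriptive set theory}

The space $\Mod^\kappa_T$ carries the bounded topology, and the classes $\Sig\beta$, $\PI\beta$ are as in \cite[Section 2]{MM21}. The rank of a set is the least $\beta$ such that it lies in $\Sig\beta\cup\PI\beta$. \emph{Small} means of size less than $\kappa$.

We use three rules for counting quantifiers. By Morleyization, a condition depending only on the types of fixed small subsets of $\kappa$ is clopen. A quantifier over small sets or small maps is a union or intersection of length $\kappa$. By distributivity, $\Sig{\beta+1}$ is closed under small intersections, and $\PI{\beta+1}$ under small unions.

\begin{defin}
Let $f$ be a small partial isomorphism from $M$ to $N$. We write $f\colon M\bnf\beta N$ if for all $\xi<\beta$ and all small $A\subseteq M$ there is a small partial isomorphism $g\supseteq f$ with $A\subseteq\dom g$ and $g^{-1}\colon N\bnf\xi M$. We write $M\bnf\beta N$ if this holds for some $f$.
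\end{defin}

This property passes to restrictions of $f$ and to smaller $\beta$. The next lemma is the usual argument with Vaught transforms \cite{Va74}. It holds in any countable relational language.

\begin{lemma}\label{lem:vaught}
If $M,N\in\Mod^\kappa_T$ are not isomorphic and $M\bnf\beta N$ with $\beta\geq1$, then $B(\kappa,T)>\beta$.
\end{lemma}

\begin{proof}
Let $a$ be an injective sequence in $M$ of small length. Say that $(M,a)$ \emph{forces} a Borel set $E$ if, for $\kappa$-comeager many bijections $\kappa\to M$ extending $a$, the induced copy of $M$ lies in $E$. We show by induction on $\beta$ that if $(a\mapsto b)\colon M\bnf\beta N$ and $(N,b)$ forces $E\in\PI\beta$, then $(M,a)$ forces $E$.

Suppose not. By the $\kappa$-Baire category theorem, some $a'\supseteq a$ forces a set $E'$ disjoint from $E$, where either $E'\in\PI\xi$ with $1\leq\xi<\beta$, or $\xi=0$ and $E'$ is a basic open set decided by the diagram of $a'$. Choose $b'\supseteq b$ with $(b'\mapsto a')\colon N\bnf\xi M$. Then $(N,b')$ forces both $E$ and $E'$, a contradiction.

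So the isomorphism class of $N$ is not $\PI\beta$, and that of $M$ is not $\Sig\beta$. Both are sections of $\cong^\kappa_T$.
\end{proof}

\subsection{Classifiable theories}

Until the end of Section~\ref{sec:lower}, $T$ is classifiable shallow of depth $d$. We work in $\mathfrak C^{\mathrm{eq}}$ for a monster model $\mathfrak C$, and freely use the basic calculus of forking, domination, weight and orthogonality \cite{Ba88,Pi96}. An element is \emph{regular over} a model if its type over that model is regular. For models $K\subseteq N$, we write $K\na N$ if every formula over $K$ with a solution in $N\setminus K$ has a solution in $K\setminus\operatorname{acl}(F)$, for each finite $F\subseteq K$.

\begin{fact}[\cite{SB89}; see also {\cite[Chapter 8]{Pi96}}]\label{f:na}\leavevmode
\begin{enumerate}
\item Every countable subset of a model $N$ lies in a countable $K\na N$. If $M\subsetneq N$ are models, some element of $N$ is regular over $M$.
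\item If $K\na N$ and $K\subseteq A\subseteq N$, there is $M\na N$ of size $|A|$ which contains $A$ and is dominated by $A$ over $K$.
\item Let $K\subseteq M\subseteq N$ be models with $K\na N$. Let $c\in N$ be regular over $M$, with $\tp(c/M)\not\perp K$. Then some $b\in N$ is regular over $K$ and satisfies $b\ind KM$ and $\tp(b/K)\not\perp\tp(c/M)$.
\end{enumerate}
\end{fact}

For a tree of models $(M_\nu)_{\nu\in\tau}$ and $\sigma\subseteq\tau$, put $M_\sigma=\bigcup_{\nu\in\sigma}M_\nu$. Subtrees contain the root and are closed under predecessors.

\begin{fact}[{\cite[Chapters X--XII]{Sh90}}; see also \cite{HHL00}]\label{f:tree}
Let $(M_\nu)_{\nu\in\tau}$ be an independent tree of models.
\begin{enumerate}
\item There is a constructible model over $M_\tau$, unique up to isomorphism over $M_\tau$. It is dominated by $M_\tau$ over each $M_\nu$. Every regular type nonorthogonal to it is nonorthogonal to some $M_\nu$.
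\item Let $\sigma$ be a subtree and $P$ a constructible model over $M_\sigma$. Then $\tp(P/M_\sigma)$ implies $\tp(P/M_\tau)$, the set $P$ is constructible over $M_\tau$, and there is a constructible model over $P\cup M_\tau$.
\end{enumerate}
\end{fact}

A constructible model over an independent family of extensions of $K$ is called a \emph{sum} of the family over $K$. For two summands we write $L\oplus_KL'$. By Fact~\ref{f:tree}, sums can be formed in stages.

A \emph{block} over a model $K$ is a model $L\supseteq K$ which is dominated over $K$ by a regular element $a\in L$. We call $\tp(a/K)$ the \emph{type} of $L$. It is determined up to nonorthogonality.

\begin{fact}[{\cite[Chapter X]{Sh90}}, \cite{HM85}]\label{f:depth}
Each regular type $p$ has an ordinal depth $\dep(p)$, invariant under automorphisms and nonorthogonality, and $d=\sup_p(\dep(p)+1)$. If $L$ is a block of type $p$ over $K$, then
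\[
\dep(p)\geq\sup\{\dep(q)+1\mid q\text{ regular},\ q\not\perp L,\ q\perp K\}.
\]
Equality holds if $K$ is an $a$-model and $L$ is $a$-prime over $K$ and a realization of $p$. Types of positive depth are trivial: a realization which forks with an independent set of regular elements forks with one of them.
\end{fact}

Let $K\na N$. A \emph{component} of $N$ over $K$ is a maximal block over $K$ inside $N$. A \emph{germ} of $N$ over $K$ is a countable block $M$ over $K$ with $M\na N$. By Fact~\ref{f:na}(2) and Zorn's lemma, every regular element of $N$ lies in a germ, every block in $N$ lies in a component, and components are $\na N$. The next lemma is a form of the Shelah--Buechler decomposition.

\begin{lemma}\label{lem:dec}
Let $K\na N$.
\begin{enumerate}
\item A block $L\subseteq N$ over $K$ is a component if and only if $N$ realizes no regular type over $L$ orthogonal to $K$. In particular, blocks of depth $0$ are components.
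\item $N$ is a sum of any maximal independent family of components.
\item Let $M$ be a germ over $K$. Take a maximal independent family among the components over $M$ whose type is orthogonal to $K$. Any sum of this family over $M$ inside $N$ is a component over $K$.
\item Let $K\subseteq C\na N$, and let $L\subseteq N$ be a block over $K$ with $L\ind KC$. A sum $C\oplus_KL\subseteq N$ is a component over $C$ if and only if $L$ is a component over $K$. Every component over $C$ of type nonorthogonal to $K$ has this form.
\item Let $L_1,L_1',\dots,L_n,L_n'$ be independent components, and let $g_i\colon L_i\to L_i'$ be isomorphisms over $K$. Some automorphism of $N$ extends all $g_i$ and $g_i^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\tp(c/L)\perp K$, then $Lc$ is dominated by $L$ over $K$, so it lies in a block. Conversely, suppose that $L^+\subseteq N$ is a block properly containing $L$, and take $c\in L^+$ regular over $L$. No element of $L^+\setminus K$ is independent from $L$ over $K$. So $\tp(c/L)\perp K$, by Fact~\ref{f:na}(3) applied in $L^+$.

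(2) Let $P\subseteq N$ be a sum of an independent family of components, and let $c\in N$ be regular over $P$. By Fact~\ref{f:tree}, $\tp(c/P)$ is nonorthogonal to $K$ or to a member $L$ of the family. In the second case it is nonorthogonal to a regular type over $L$ realized in $N$, and hence to $K$ by (1). Fact~\ref{f:na}(3) now gives
\begin{equation}\label{eq:new}
b\in N\text{ regular over }K,\quad b\ind KP,\quad\tp(b/K)\not\perp\tp(c/P).
\end{equation}
A component containing $b$ is independent from the family. So $P=N$ if the family is maximal.

(3) The sum $P$ is dominated by $M$ over $K$, so it is a block over $K$. If $N$ realized a regular type over $P$ orthogonal to $K$, then \eqref{eq:new} with $M$ in place of $K$ would contradict maximality.

(4) The sum $L^*=C\oplus_KL$ is a block over $C$. If $c\in N$ is regular over $L$ with type orthogonal to $K$, then this type is orthogonal to $C$ and $c\ind LL^*$. So $L^*$ is not a component. Conversely, let $L$ be a component, and suppose that $N$ realizes a regular type over $L^*$ orthogonal to $C$. This type is nonorthogonal to $L$, and Fact~\ref{f:na}(3) contradicts (1).

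Now let $L^*$ be a component over $C$ of type nonorthogonal to $K$, and work in $L^*$ in place of $N$. By Fact~\ref{f:na}(3), it has a component $L$ over $K$ independent from $C$. A sum $C\oplus_KL\subseteq L^*$ is then a component of $L^*$ over $C$, so it equals $L^*$.

(5) Extend the family to a maximal one, and use (2) and the uniqueness of sums.
\end{proof}

\section{Upper bounds on the Borel rank}\label{sec:upper}

\subsection{Coloured matroids}

Matroids are finitary. If the elements of a matroid $X$ are coloured, $X_t$ denotes the set of elements of colour $t$. Call $X$ \emph{symmetric} if, whenever $x_1,y_1,\dots,x_n,y_n$ are independent and of one colour, some colour-preserving automorphism exchanges $x_i$ and $y_i$ for all $i$.

\begin{lemma}\label{lem:matroid}
Let $X$ and $X'$ be symmetric coloured matroids with the same finite coloured submatroids up to isomorphism. Suppose that $X_t$ and $X'_t$ have the same rank for every $t$. Then there is a colour-preserving bijection between a basis of $X$ and a basis of $X'$.
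\end{lemma}

\begin{proof}
Well-order the colours and choose bases greedily, one colour at a time. It suffices to show that, for each colour $t$ and set of colours $J$, the rank of $X_t$ over $X_J=\bigcup_{s\in J}X_s$ is determined by the given data.

Let $f(n)$ be the least rank over $X_J$ of an independent $n$-element subset of $X_t$. By finite character, the finite coloured submatroids determine $f$. If $X_t$ has finite rank $n$, its rank over $X_J$ is $f(n)$.

Suppose that $X_t$ has infinite rank. Any two independent $n$-tuples in $X_t$ are conjugate, since each can be exchanged with a third one independent from both. So they all have rank $f(n)$ over $X_J$. If $f(n)=n$ for all $n$, a basis of $X_t$ stays independent over $X_J$. Otherwise let $n$ be least with $f(n+1)=n$. Then any $n$ members of a basis of $X_t$ span the others over $X_J$, and the rank over $X_J$ is $n$.
\end{proof}

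\subsection{Matching maps}

Let $N,N'\in\Mod^\kappa_T$, possibly equal. A \emph{base map} is an isomorphism $f\colon K\to K'$ between countable models $K\na N$ and $K'\na N'$. Let $Q$ be a set of regular types over $K$, closed under nonorthogonality. Blocks have weight one, so the germs of $N$ over $K$ with type in $Q$ form a matroid $X$ under independence over $K$. Let $X'$ be the matroid obtained in the same way from $N'$, $K'$ and $f(Q)$.

\begin{defin}
We define two notions by recursion on depth. Germs $M$ over $K$ and $M'$ over $K'$ satisfy $M\sim_fM'$ if $f$ extends to a base map $M\to M'$ which matches on the regular types over $M$ orthogonal to $K$. Colour the germs in $X$ and in $X'$ by their $\sim_{\mathrm{id}}$-classes, and identify colours on the two sides through $\sim_f$. We say that $f$ \emph{matches on $Q$} if
\begin{enumerate}[label={\upshape(M\arabic*)}]
\item $X$ and $X'$ have the same finite coloured submatroids;
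\item each colour has the same rank in $X$ and in $X'$.
\end{enumerate}
\end{defin}

The recursion is well-founded by Fact~\ref{f:depth}. A simultaneous induction shows that both notions hold for identity maps and are preserved by inverses and composition, so the colours are well defined. It also shows that if $F\colon N\to N'$ is an isomorphism, then $F{\restriction}K$ matches on every $Q$, and $M\sim_{F\restriction K}F(M)$ for every germ $M$.

\begin{lemma}\label{lem:match}\leavevmode
\begin{enumerate}
\item If $g$ witnesses $M\sim_fM'$, then $g$ extends to an isomorphism between a component over $K$ and a component over $K'$.
\item If $f$ matches on $Q$, there are maximal independent families $(L_i)$ and $(L_i')$ of components with types in $Q$ and $f(Q)$, such that $f$ extends to an isomorphism $L_i\to L_i'$ for each $i$.
\end{enumerate}
In particular, a base map extends to an isomorphism $N\to N'$ if and only if it matches on all regular types.
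\end{lemma}

\begin{proof}
Assume (1) for germs of depth less than $\alpha$, and let $Q$ consist of types of depth less than $\alpha$. By Lemma~\ref{lem:dec}(5), $X$ and $X'$ are symmetric. Lemma~\ref{lem:matroid} and the assumption give (2) for $Q$. By Lemma~\ref{lem:dec}(3) and the uniqueness of sums, this gives (1) for germs of depth $\alpha$. The last assertion follows from Lemma~\ref{lem:dec}(2).
\end{proof}

Let $\kappa$ be a successor cardinal. Call $k\leq\omega_1$ \emph{admissible} for $T$ if, for every $\alpha<k$ and every countable model $K$, there are fewer than $\kappa$ isomorphism types over $K$ of blocks $L$ of depth at most $\alpha$ with $K\na L$ and $|L|\leq\kappa$. If $\kappa$ is a limit cardinal, we declare $\omega_1$ to be the only admissible value.

\begin{lemma}\label{lem:count}
The ordinal $k^+$ is admissible.
\end{lemma}

\begin{proof}
Let $L$ be a block as above, and $M$ a germ of $L$ over $K$. There are at most $\cc$ possibilities for $M$. The model $L$ is a sum of components over $M$. Their types are orthogonal to $K$ by Fact~\ref{f:na}(3), so they have depth less than $\alpha$. By induction, there are at most $\cc\cdot\theta^{\sum_{\beta<\alpha}u_\beta}=u_\alpha$ possibilities for $L$.
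\end{proof}

In the next proposition the countable sets and maps are fixed. Each condition defines a set of pairs $(N,N')$, relative to the set of pairs for which $f$ is a base map. The set $Q$ may depend on the structure carried by $K$. Note that $K\na N$ is a closed condition.

\begin{prop}\label{prop:complex}
Let $k$ be admissible, $\rho=\rho_k$ and $\alpha<\omega_1$.
\begin{enumerate}
\item If all types in $Q$ have depth less than $\alpha$, then ``$f$ matches on $Q$'' is $\Sig{\rho(\alpha)+1}$. It is $\PI{\rho(\beta)+3}$ if $\alpha=\beta+1$. It is $\PI{\rho(\alpha)}$ if $\alpha>0$ and $\kappa$ or $\alpha$ is a limit.
\item ``$M,M'$ are germs of depth at most $\alpha$ and $M\sim_fM'$'' is $\Sig{\rho(\alpha)+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $\alpha$. For $\alpha=0$, (1) is vacuous. The condition in (2) is then clopen, since countable blocks of depth $0$ are germs by Lemma~\ref{lem:dec}(1). For $\alpha>0$, (2) follows from (1), because being a germ is closed and $\rho(\alpha)\geq2$. So it remains to prove (1).

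Let $\alpha=\beta+1$ and $r=\rho(\beta)$. Having the same colour is $\Sig{r+1}$. Condition (M1) says that each finite family on either side has a copy on the other, so it is $\PI{r+2}$. For $\mu<\kappa$, the statement that the colour of a given germ has rank at least $\mu$ on a given side is $\Sig{r+1}$. The agreement of all these statements between the two sides is therefore $\PI{r+2}$. If $\kappa$ is a limit cardinal, this is (M2), and we are done.

If $\kappa$ is a successor, we must add the condition
\begin{equation}\label{eq:full}
\text{the same colours have rank $\kappa$ in $X$ and in $X'$.}
\end{equation}
A colour has rank $\kappa$ if and only if, for every small $A$, some germ of that colour is independent from $A$ over the base. This is $\PI{r+2}$, so \eqref{eq:full} is $\PI{r+3}$. That suffices when $\beta\geq k$.

When $\beta<k$, we claim that \eqref{eq:full} is equivalent to the following $\Sig{r+3}$ condition:
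\begin{quote}
there are small $A\subseteq N$ and $A'\subseteq N'$ such that every germ in $X$ independent from $A$, and every germ in $X'$ independent from $A'$, has a colour of rank $\kappa$ on both sides.
\end{quote}
This condition clearly implies \eqref{eq:full}. For the converse, consider the isomorphism types of components of depth at most $\beta$ which are not represented by $\kappa$ independent components of $N$. For each of them choose a maximal independent family of representatives, and put a regular element of each representative into $A$. By admissibility, $A$ is small. If a germ in $X$ is independent from $A$, then a component containing it is isomorphic to $\kappa$ independent components. By Lemma~\ref{lem:dec}(5), the colour of the germ has rank $\kappa$ in $X$, and by \eqref{eq:full} also in $X'$. Choose $A'$ in the same way.

Finally let $\alpha$ be a limit. Each instance of (M1) or (M2) involves germs of depth bounded below $\alpha$. So matching is an intersection of sets of rank less than $\alpha=\rho(\alpha)$.
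\end{proof}

\begin{theorem}\label{thm:upper}
Let $k$ be admissible. Then ${\cong^\kappa_T}\in\Sig{\rho_k(d)+1}$. Suppose moreover that some model $K\na\mathfrak C$ consists of definable elements. Then $\cong^\kappa_T$ is $\PI{2d}$ if $\kappa$ or $d$ is a limit, and it is $\PI{\rho_k(\alpha)+3}$ if $d=\alpha+1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:match}, $N\cong N'$ if and only if some base map matches on all regular types. Under the additional hypothesis it suffices to test the canonical map between the two copies of $K$, which is a locally constant function of $(N,N')$. Now apply Proposition~\ref{prop:complex}.
\end{proof}

\subsection{The choice of the base map}

The existential quantifier over base maps costs one level in Theorem~\ref{thm:upper}. In the second row of Table~\ref{tab:main} this cost can be avoided. Section~\ref{sec:optimal} will show that in the other rows it cannot.

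\begin{theorem}\label{thm:root}
Let $\kappa=\lambda^+>\cc$ and $d=\alpha+1\geq2$. If $k$ is admissible, then ${\cong^\kappa_T}\in\PI{\rho_k(\alpha)+3}$.
\end{theorem}

\begin{proof}
Put $r=\rho_k(\alpha)\geq2$. Call a regular type \emph{top} if it has depth $\alpha$, and \emph{low} otherwise. Top types are trivial. If $K\na C$, every top type over $C$ is nonorthogonal to $K$. Otherwise it would be nonorthogonal to a component of $C$ over $K$, and that component would have depth greater than $\alpha$.

Fix countable $K\na N$ and $K'\na N'$. A \emph{point} over $K$ is a class of elements of $N$ realizing top types over $K$, under the equivalence relation of forking. Distinct points are jointly independent. Let $Y$ be the set of points of $N$ over $K$, and $Y'$ that of $N'$ over $K'$.

A \emph{frame} is a countable model $C$ with elementary embeddings of $K$ and $K'$, which we treat as inclusions. Up to isomorphism there are at most $\cc$ frames. A \emph{realization} of $C$ is a pair of embeddings $e\colon C\to N$ over $K$ and $e'\colon C\to N'$ over $K'$, with $e(C)\na N$ and $e'(C)\na N'$. Its \emph{support} is the countable set $D\subseteq Y\sqcup Y'$ of points which fork with $e(C)$ over $K$, or with $e'(C)$ over $K'$.

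The points in $Y\setminus D$ correspond bijectively to the points over $e(C)$. They stay independent over $e(C)$ by triviality, as $e(C)$ is dominated over $K$ by an independent set of regular elements. Every point over $e(C)$ arises from one of them, by Lemma~\ref{lem:dec}(4). The same holds for $Y'$.

Fix a frame $C$. Call $D$ \emph{available} if it is the support of a realization for which $e'e^{-1}$ matches on the low types. Define a bipartite graph $G$ on $Y\sqcup Y'$ as follows. Join $y$ to $y'$ if, for some realization whose support contains neither of them, the corresponding points over $e(C)$ and $e'(C)$ are represented by germs $M,M'$ with $M\sim_{e'e^{-1}}M'$. Availability and adjacency are $\Sig{r+1}$ by Proposition~\ref{prop:complex}. The graph is invariant under $\Aut(N/K)\times\Aut(N'/K')$. By Lemmas~\ref{lem:match}(1) and~\ref{lem:dec}(4), adjacent points $y,y'$ are represented by components $L$ over $K$ and $L'$ over $K'$ whose abstract sums with $C$ satisfy
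\begin{equation}\label{eq:edge}
C\oplus_KL\cong C\oplus_{K'}L'\quad\text{over }C.
\end{equation}

We call the connected components of $G$ \emph{clusters}. A set of vertices is \emph{balanced} if, for each $\mu<\kappa$, it has at least $\mu$ members in $Y$ exactly when it has at least $\mu$ in $Y'$. A cluster is \emph{good} if it is complete bipartite and balanced. Consider three conditions on $C$.
\begin{enumerate}[label={\upshape(G\arabic*)}]
\item Every vertex of degree $\kappa$ lies in a good cluster, and all its neighbours have degree $\kappa$.
\item All but countably many clusters are good.
\item For every small set $S$ of vertices there is an available $D$ such that some matching of $G\setminus D$ covers $S\setminus D$, and $E\setminus D$ is balanced for every cluster $E$ meeting $D$.
\end{enumerate}

\begin{claim}
These conditions are $\PI{r+3}$.
\end{claim}

\begin{proof}[Proof of the claim]
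Lying in the same cluster is $\Sig{r+1}$. Lying in a good cluster and having degree $\kappa$ are both $\PI{r+2}$. This handles (G1). Condition (G2) says that in every $\omega_1$-sequence of vertices, two terms lie in one cluster or some term lies in a good cluster. It is $\PI{r+2}$ because $\aleph_1<\kappa$. In (G3) the matching can be taken small. Since there are fewer than $\kappa$ cardinals below $\kappa$, the balance requirement is a small conjunction of equivalences between $\Sig{r+1}$ conditions. So the part of (G3) after the quantifier on $S$ is $\Sig{r+2}$.
\end{proof}

\begin{claim}
If some frame satisfies {\upshape(G1)--(G3)}, then $N\cong N'$.
\end{claim}

\begin{proof}[Proof of the claim]
By (G1), a cluster which is not good has size at most $\lambda$. By (G2), the union $S$ of these clusters is small. Take $D$ as in (G3), with its realization $(e,e')$. Then $S\setminus D$ has a perfect matching. If $E$ is a good cluster, then $E\setminus D$ is balanced, and by (G1) its sides are both small or both of size $\kappa$. So $E\setminus D$ also has a perfect matching.

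We thus have a perfect matching of $G\setminus D$. Choose $L,L'$ as in \eqref{eq:edge} for each of its edges. By Lemma~\ref{lem:dec}(4), the sums $e(C)\oplus_KL$ and $e'(C)\oplus_{K'}L'$ form maximal independent families of top components over $e(C)$ and $e'(C)$. The map $e'e^{-1}$ extends to isomorphisms between corresponding members. Lemma~\ref{lem:match}(2) gives such families for the low types. Hence $N\cong N'$ by Lemma~\ref{lem:dec}(2).
\end{proof}

\begin{claim}
If $N\cong N'$, then some frame satisfies {\upshape(G1)--(G3)}.
\end{claim}

\begin{proof}[Proof of the claim]
Identify $N$ with $N'$, and take a countable $C\na N$ containing $K\cup K'$. The support $D$ of the identity realization is available. Passing through the points over $C$ gives a bijection $y\mapsto y^*$ from $Y\setminus D$ to $Y'\setminus D$. It is a perfect matching of $G\setminus D$, which proves (G3).

Suppose that $y\in Y\setminus D$ is adjacent to $y'$, and take $L,L'$ as in \eqref{eq:edge}. A sum $C\oplus_KL\subseteq N$ is a component over $C$. By \eqref{eq:edge} it has the form $C\oplus_{K'}L''$ with $L''\cong L'$ over $K'$. By Lemma~\ref{lem:dec}(4), $L''$ is a component over $K'$, and it represents $y^*$. So $y'$ lies in the $\Aut(N/K')$-orbit of $y^*$, by Lemma~\ref{lem:dec}(5).

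By symmetry and the invariance of $G$, the cluster of $y$ is the complete bipartite graph on the orbits of $y$ and $y^*$. Thus every cluster not contained in $D$ is complete bipartite, and its sides are in bijection outside the countable set $D$. This gives (G1) and (G2).
\end{proof}

So $N\cong N'$ if and only if for all countable $K\na N$ and $K'\na N'$ some frame satisfies (G1)--(G3). The union over frames has length at most $\cc<\kappa$, so this condition is $\PI{r+3}$.
\end{proof}

\section{Lower bounds on the Borel rank}\label{sec:lower}

\subsection{Approximating trees}

Trees are now rooted, labelled, well-founded and of size at most $\kappa$. We define $\bnf\beta$ for them using label-preserving isomorphisms between small subtrees. We write $\tau_\nu$ for the cone of $\tau$ with root $\nu$. The \emph{limbs} of a tree are the cones at the children of its root. The tree $Z+\mu t$ is $Z$ with $\mu$ new limbs isomorphic to $t$.

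An immediate induction on $\beta$ gives the following \emph{sum rule}. Suppose that $\tau=\bigcup_i\tau^i$ and $\tau'=\bigcup_i\tau'^i$ are unions of subtrees meeting only at the roots. If $f_i\colon\tau^i\bnf\beta\tau'^i$ for all $i$ and $\bigcup_if_i$ is small, then $\bigcup_if_i\colon\tau\bnf\beta\tau'$.

\begin{defin}
An \emph{$r$-pair} $(t,D)$ consists of a tree $t$ and a set $D$ of at most $\kappa$ trees with the following property. For all $\xi<r$ and all small $A\subseteq t$, there are $t'\in D$ and $g$ with $A\subseteq\dom g$ and $g^{-1}\colon t'\bnf\xi t$.
\end{defin}

\begin{lemma}\label{lem:gadget}
Let $(t,D)$ be an $r$-pair, and let $Z$ have $\kappa$ limbs isomorphic to each member of $D$. Let $\mu,\mu'\leq\kappa$.
\begin{enumerate}
\item $Z+\mu t\bnf rZ+\mu't$.
\item If $\mu\leq\mu'$, then $Z+\mu t\bnf{r+1}Z+\mu't$.
\item If $\kappa=\lambda^+$, then $Z+\kappa t\bnf{r+2}Z+\lambda t$.
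\end{enumerate}
\end{lemma}

\begin{proof}
(1) We prove $Z+\mu t\bnf\beta Z+\mu't$ by induction on $\beta\leq r$, for all $Z,\mu,\mu'$ at once. Let $\xi<\beta$ and a small $A$ be given. Map the limbs of $Z$ which meet $A$ to themselves. For each new copy of $t$ meeting $A$, choose $t'\in D$ and $g$ as in the definition, and use $g$ to map into a fresh limb of $Z$ isomorphic to $t'$. The unused parts of the two trees are isomorphic to $Z_1+\mu_1t$ and $Z_1+\mu't$, where $Z_1$ still satisfies the hypothesis. Conclude by induction and the sum rule.

(2), (3) Map the limbs meeting $A$ to isomorphic limbs. Apply (1), respectively (2), to the unused parts.
\end{proof}

Let $\Lambda=\{\lambda\}$ if $\kappa=\lambda^+$. If $\kappa$ is a limit, let $\Lambda$ be the set of uncountable limit cardinals below $\kappa$. For a set $U$ of trees, let $[U]$ be the tree whose limbs are $\kappa$ copies of each member of $U$.

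\begin{lemma}\label{lem:steps}
Let $U$ be any set of at most $\kappa$ trees.
\begin{enumerate}
\item Let $(t,D)$ be an $r$-pair and $Z=[U\cup D]$. Then $(Z+\kappa t,\{Z+\mu t\mid\mu\in\Lambda\})$ is an $(r+2)$-pair.
\item Let $\kappa=\lambda^+$, let $(t_i,D_i)_{i<\kappa}$ be $r$-pairs, and let $Z=[U\cup\bigcup_iD_i]+\sum_i\lambda t_i$. Then $(Z,\{Z+\kappa t_j\mid j<\kappa\})$ is an $(r+3)$-pair.
\item Let $(t_n,D_n)$ be an $r_n$-pair for each $n<\omega$, and let $Z=[U\cup\bigcup_nD_n]+\sum_n\kappa t_n$. Let $Z_n$ be $Z$ without the summand $\kappa t_n$. Then $(Z,\{Z_n\mid n<\omega\})$ is a $(\sup_nr_n)$-pair.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be small. In (1), choose $\mu\in\Lambda$ with $\mu\geq|A|$, map the limbs meeting $A$ to isomorphic limbs, and apply Lemma~\ref{lem:gadget}(2) to the rest. In (2), choose $j$ such that $A$ meets no limb of the summand $\lambda t_j$. Use the identity on the limbs meeting $A$, and apply Lemma~\ref{lem:gadget}(3) to the rest. In (3), we have $Z\bnf{r_n}Z_n$ by Lemma~\ref{lem:gadget}(1).
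\end{proof}

\subsection{From trees to models}

A \emph{shape} is a countable well-founded tree $\Theta$ in which each node of successor rank has exactly one child, and each node of limit rank has children of ranks $3<\alpha_0<\alpha_1<\cdots$. Leaves have rank $0$, and the rank of $\Theta$ is that of its root. For $s\in\Theta$, an \emph{$s$-tree} is a tree $\tau$ with a labelling $\pi\colon\tau\to\Theta$ which sends the root to $s$ and children to children. If $s$ is the root of $\Theta$, we speak of a \emph{$\Theta$-tree}. The parent of a node $\nu$ is denoted by $\nu^-$.

Suppose that $T$ has a regular type of depth $\alpha$. Then there are a shape $\Theta$ of rank $\alpha+1$ and countable models $K_s\na\mathfrak C$, for $s\in\Theta$, with the following properties. If $s$ is not the root, $K_s$ is a block over $K_{s^-}$ whose depth is the rank of $s$. Its type is orthogonal to $K_{s^{--}}$ whenever $s^{--}$ exists. Indeed, Fact~\ref{f:depth} gives such a system of $a$-models, and we intersect it with a countable elementary submodel of a large $H(\chi)$.

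For a $\Theta$-tree $\tau$, choose coherent copies $M_\nu$ of $K_{\pi(\nu)}$, with siblings independent over their parent. This is an independent tree of models \cite[Theorem 2.3]{HHL00}. Let $N_\tau$ be constructible over it. Let $a_\nu\in M_\nu$ be a regular element dominating $M_\nu$ over $M_{\nu^-}$, and put $p_\nu=\tp(a_\nu/M_{\nu^-})$. The orthogonality condition implies that $a_\nu$ dominates the union of the models in the cone $\tau_\nu$. It also implies that $p_\nu\perp p_\eta$ if $\nu$ and $\eta$ have different parents.

The model $N_\tau$ is minimal over $M_\tau$. Otherwise it would properly contain a constructible model over $M_\tau$. Facts~\ref{f:na} and~\ref{f:tree} would then give $\nu$ and $b\in N_\tau\setminus M_\nu$ with $b\ind{M_\nu}M_\tau$, contrary to domination.

\begin{lemma}\label{lem:transfer}
If $\tau\bnf\beta\tau'$, then $N_\tau\bnf\beta N_{\tau'}$.
\end{lemma}

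\begin{proof}
Let $h\colon\tau\bnf\beta\tau'$ map $\sigma$ onto $\sigma'$. Let $P\subseteq N_\tau$ and $P'\subseteq N_{\tau'}$ be constructible models over the models indexed by $\sigma$ and $\sigma'$. Let $f\colon P\to P'$ be an isomorphism extending the map induced by $h$. We show by induction on $\beta$ that $f\colon N_\tau\bnf\beta N_{\tau'}$.

By Fact~\ref{f:tree}(2) and minimality, $N_\tau$ is constructible over $P\cup M_\tau$. So any small $A\subseteq N_\tau$ lies in a model $P_1$ constructible over $P\cup M_{\sigma_1}$, for some small subtree $\sigma_1\supseteq\sigma$. Given $\xi<\beta$, extend $h$ to $h_1$ on $\sigma_1$ with $h_1^{-1}\colon\tau'\bnf\xi\tau$. By Fact~\ref{f:tree}(2), the union of $f$ and the map induced by $h_1$ is elementary. It extends to an embedding $f_1\colon P_1\to N_{\tau'}$, and the induction hypothesis applies to $f_1^{-1}$.
\end{proof}

The tree $\tau$ cannot in general be recovered from $N_\tau$. We isolate a part of it which can.

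\begin{defin}
For an $s$-tree $\tau$ define, by recursion on the rank of $s$,
\[
\inv(\tau)=\bigl(\operatorname{rank}(s),\ |\tau|+\aleph_0,\ n(\tau),\ E(\tau)\bigr).
\]
Here $n(\tau)$ is the number of nonorthogonality classes which contain $p_\nu$ for $\kappa$ many non-root nodes $\nu\in\tau$. The set $E(\tau)$ consists of all $x$ such that some node of $\tau$ has $\kappa$ children $\nu$ with $\inv(\tau_\nu)=x$.
\end{defin}

\begin{lemma}\label{lem:inv}
If $N_\tau\cong N_{\tau'}$, then $\inv(\tau)=\inv(\tau')$.
\end{lemma}

\begin{proof}
Identify both models with $N$. Let $\mathfrak M\prec H(\chi)$ be countable and contain both trees of models and both constructions of $N$. Put $P=N\cap\mathfrak M$ and $\sigma=\tau\cap\mathfrak M$. Then $P$ is constructible over $M_\sigma$, and $N$ is constructible over $P\cup M_\tau$. The \emph{frontier} of $\tau$ for $\mathfrak M$ is the set of minimal nodes outside $\sigma$. The elements $a_\eta$, for $\eta$ in the frontier, are regular and independent over $P$, and they dominate $N$ over $P$. The same holds for $\tau'$.

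Both frontiers thus give bases for each nonorthogonality class of regular elements of $N$ over $P$. So there is a bijection $\eta\mapsto\eta'$ between them with $p_\eta\not\perp p_{\eta'}$. By triviality we may require that $a_\eta$ forks with $a_{\eta'}$ over $P$ whenever the depth is positive. Call such a bijection \emph{adapted}.

We show that $\inv(\tau_\eta)=\inv(\tau'_{\eta'})$, by induction on the depth of $p_\eta$, for all $\mathfrak M$ and all adapted bijections. At depth $0$ both nodes are leaves. Otherwise take a countable $\mathfrak M_1\supseteq\mathfrak M\cup\{\eta,\eta'\}$, with an adapted bijection $\nu\mapsto\nu'$ between its frontiers.

We claim that $\nu$ lies in the cone of $\eta$ if and only if $\nu'$ lies in that of $\eta'$. Suppose that $\nu\in\tau_\eta$. Then $p_\nu\perp P$, hence $p_{\nu'}\perp P$. So $\nu'$ lies strictly above a node $\zeta'$ of the frontier for $\mathfrak M$. If $\zeta'\neq\eta'$, then $a_\eta\ind Pa_{\zeta'}$, since $a_\eta$ has weight one. By domination, the domains of $p_\nu$ and $p_{\nu'}$ are then independent over $P$. As $p_\nu\perp P$, we get $p_\nu\perp p_{\nu'}$, a contradiction. The converse is symmetric.

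Now let $\nu$ range over the frontier for $\mathfrak M_1$ inside $\tau_\eta$. Only countably many nodes of $\tau_\eta$ lie outside the cones $\tau_\nu$. Therefore:
\begin{itemize}
\item $|\tau_\eta|+\aleph_0=\aleph_0+\sum_\nu(|\tau_\nu|+\aleph_0)$;
\item $n(\tau_\eta)$ is $\sum_\nu n(\tau_\nu)$ plus the number of classes containing $p_\nu$ for $\kappa$ many of these $\nu$;
\item $E(\tau_\eta)$ consists of the members of the sets $E(\tau_\nu)$ and the values which $\inv(\tau_\nu)$ takes $\kappa$ times.
\end{itemize}
By the claim and the induction hypothesis, these data agree with those for $\eta'$. This completes the induction. The same computation at the roots proves the lemma.
\end{proof}

\subsection{Separated pairs}

Call a pair $(t,D)$ \emph{separated} if no member of $D$ has the same invariant as $t$. Call two pairs \emph{disjoint} if no invariant occurs in both.

\begin{lemma}\label{lem:pairs}
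If $s\in\Theta$ has rank $\beta$, there is a separated $\rho_{k^-}(\beta)$-pair of $s$-trees.
\end{lemma}

\begin{proof}
We use induction on $\beta$. For $\beta\geq3$ we construct $m_\beta=\min\{\kappa,l_\beta\}$ disjoint such pairs. At each step we apply Lemma~\ref{lem:steps} to some of the pairs already built. We let $U$ range over the subsets of a set $\mathcal W$ of further trees, whose invariants are distinct and do not occur in the pairs used.

Suppose first that $s$ has successor rank $\beta'+1$. The members of $E(\tau)$ of rank $\beta'$ are exactly the invariants which occur $\kappa$ times among the limbs of $\tau$. So parts (1) and (2) of Lemma~\ref{lem:steps} produce $2^{|\mathcal W|}$ disjoint separated pairs.

At rank $0$, take a single node and $D=\emptyset$. At rank $1$, apply Lemma~\ref{lem:steps}(1) with $U=\emptyset$. At rank $2$, apply it again, letting $\mathcal W$ consist of the trees of rank $1$ with $\mu$ leaves, for infinite $\mu<\kappa$ outside $\Lambda$. If $\gamma$ is infinite, this gives $2^{|\gamma|}=l_2$ pairs.

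If $\gamma$ is finite, we keep one pair of rank $2$. For $1\leq j<\omega$, let $w_j$ be the tree of rank $2$ with $j$ limbs having $\kappa$ leaves and $\aleph_0$ limbs having $\aleph_0$ leaves. Then $n(w_j)=j$. Also $E(w_j)$ has no member of rank $1$, which distinguishes $w_j$ from the trees in our pair. As $k^-\geq3$ in this case, Lemma~\ref{lem:steps}(1) with $\mathcal W=\{w_j\mid1\leq j<\omega\}$ gives $\cc=l_3$ pairs of the required kind at rank $3$.

In all other successor steps, from $\beta'$ to $\beta'+1$, we have $m_{\beta'}$ pairs. Split them into two sets of size $m_{\beta'}$, and let $\mathcal W$ consist of the first coordinates of the pairs in one set. To pairs from the other set apply Lemma~\ref{lem:steps}(1) if $\beta'<k^-$, and Lemma~\ref{lem:steps}(2) if $\beta'\geq k^-$. The latter is possible because then $m_{\beta'}=\kappa$. We obtain $2^{m_{\beta'}}\geq m_{\beta'+1}$ pairs.

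Limit steps need one precaution. The construction gives the same infinite family of pairs at every node of $\Theta$ of rank $3$. We keep only a subfamily of size $m_3$ at each such node, using disjoint subfamilies at different nodes. Let $\tau$ be a tree constructed at a node $s$ of rank greater than $3$. Then $E(\tau)$ has a member of rank $3$. This member identifies a descendant of $s$, and together with the rank it identifies $s$. So trees constructed at different nodes of rank at least $3$ have different invariants.

Let $s$ have limit rank $\delta$, with children $s_n$ of ranks $\alpha_n$. Apply Lemma~\ref{lem:steps}(3) to one pair from each $s_n$, and let $\mathcal W$ consist of the first coordinates of all the other pairs at these children. Let $\tau$ be one of the resulting trees. By the precaution, the invariant of a constructed $s_n$-tree lies in $E(\tau)$ exactly when it occurs $\kappa$ times among the limbs of $\tau$. So the new pairs are separated and disjoint. Their number is $2^{\sum_nm_{\alpha_n}}\geq m_\delta$.
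\end{proof}

\begin{theorem}\label{thm:lower}
If $d\geq2$, then $B(\kappa,T)\geq B^-(\kappa,d)$.
\end{theorem}

\begin{proof}
Let $T$ have a regular type of depth $\alpha\geq1$, and put $r=\rho_{k^-}(\alpha)$. Take a separated $r$-pair $(t,D)$ at the child of the root of $\Theta$, and let $Z=[D]$. The $\Theta$-trees $Z+\mu t$ have size $\kappa$. By Lemma~\ref{lem:inv}, $N_{Z+\kappa t}\not\cong N_{Z+\mu t}$ for $\mu<\kappa$. Lemmas~\ref{lem:gadget}, \ref{lem:transfer} and~\ref{lem:vaught} give $B(\kappa,T)\geq r+2$, and $B(\kappa,T)\geq r+3$ if $\kappa$ is a successor. If $d$ is a successor, take $\alpha$ with $d=\alpha+1$. Otherwise let $\alpha$ tend to $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
The bounds follow from Lemma~\ref{lem:count} and Theorems~\ref{thm:upper}, \ref{thm:root} and~\ref{thm:lower}. Note that $k^+=0$ in the last row of the table. Theorem~\ref{thm:upper} also gives Borelness when $d=1$. If $T$ is not classifiable shallow, then $\cong^\kappa_T$ is not Borel by \cite[Theorems 4.11(1) and 5.1(2),(3)]{MM21}, which require only $\kappa\geq\cc$.
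\end{proof}

\section{Optimality of the bounds}\label{sec:optimal}

We now prove Theorem~\ref{thm:main}(3). Examples are described with sorts and functions, and are then Morleyized. Sorts are unary predicates. When there are infinitely many, the elements in no sort form a pure set.

Fix a shape $\Theta$ of rank $d$. The theory $T_\Theta$ has a sort for each non-root node of $\Theta$, and parent functions between the sorts. It says that every sort is infinite and that every element has infinitely many children in each possible sort. The theory $T^*_\Theta$ also has predicates $P_m$, for $m<\omega$, on the leaf sorts. They are independent on each set of sibling leaves, and they give each leaf a \emph{label} $x\subseteq\omega$. Both theories eliminate quantifiers in this language and are classifiable of depth $d$. We regard their models as trees.

\subsection{The least value}

\begin{prop}
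For $d\geq2$, some classifiable theory $T$ of depth $d$ has $B(\kappa,T)=B^-(\kappa,d)$.
\end{prop}

\begin{proof}
Let $T$ be $T_\Theta$ with constants for a countable $K\na\mathfrak C$. This does not change the depth. We apply the second part of Theorem~\ref{thm:upper}. If $\kappa$ or $d$ is a limit, it gives the result at once. If $d=\alpha+1$ is infinite, we use $\rho_{k^+}(\alpha)=\rho_{k^-}(\alpha)$. Finally let $d$ be finite and $\kappa$ a successor. A block of depth $n$ is obtained by attaching one infinitely branching tree of height $n$ to the base. There are at most $\theta<\kappa$ such blocks for $n\leq1$, and at most $l_n$ for $n\geq2$. So $k^-$ is admissible.
\end{proof}

\subsection{The greatest value}

For $T^*_\Theta$ we can repeat Lemma~\ref{lem:pairs}, with the isomorphism type of a labelled tree in place of $\inv$. From now on, ``separated'' and ``disjoint'' are meant in this sense.

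\begin{lemma}\label{lem:concrete}
If $s\in\Theta$ has rank $\beta$, there are $\min\{\kappa,u_\beta\}$ disjoint separated $\rho_{k^+}(\beta)$-pairs of labelled $s$-trees which satisfy the axioms of $T^*_\Theta$ at every node.
\end{lemma}

\begin{proof}
At rank $0$, take $\cc$ leaves with distinct infinite labels, each with $D=\emptyset$. Then apply the general successor and limit steps from the proof of Lemma~\ref{lem:pairs}, with $k^+$ in place of $k^-$. At rank $1$ we make two changes. We give every tree $\kappa$ leaves with each finite label, so that the axioms hold. We also attach the $\cc$ members of $\mathcal W$ with arbitrary multiplicities at most $\kappa$. This does not affect the proof of Lemma~\ref{lem:steps}, and it yields $\theta^\cc=u_1$ pairs.
\end{proof}

Let $d=\alpha+1$ and $r=\rho_{k^+}(\alpha)$. Lemmas~\ref{lem:concrete} and~\ref{lem:gadget} give $\kappa$-sized models $S\not\cong S'$ of $T^*_\Theta$ with
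\begin{equation}\label{eq:SS}
S\bnf\beta S',\quad\text{where }\beta=
\begin{cases}r+2&\text{if $\kappa$ is a successor,}\\ r+1&\text{if $\kappa$ is a limit.}\end{cases}
\end{equation}
By Lemma~\ref{lem:vaught}, $T^*_\Theta$ attains $B^+(\kappa,d)$ in the second row of Table~\ref{tab:main}. The next two propositions cover the remaining cases.

\begin{prop}\label{prop:positions}
If $\kappa=\cc$ or $d$ is a limit ordinal, some classifiable theory $T$ of depth $d$ has $B(\kappa,T)=B^+(\kappa,d)$.
\end{prop}

\begin{proof}
Add to $T^*_\Theta$ two-element sorts $X_m$, for $m<\omega$, and independent generic functions from the children of the root to the $X_m$. The resulting theory $T$ is classifiable of depth $d$. After the $X_m$ are enumerated, each limb has a \emph{position} in the group $2^\omega$. An isomorphism of models is an isomorphism of trees which translates all positions by one element of $2^\omega$. Maps between subtrees with this property are elementary.

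Suppose that $\kappa=\cc$ and $d=\alpha+1$, and take $S,S'$ as in \eqref{eq:SS}. Let $N$ have the limbs of $S'$ at every position. Let $N'$ have the limbs of $S$ at position $0$ and those of $S'$ elsewhere. Then $N\not\cong N'$. A small subset of $N$ misses the limbs at some position $x$. Translating by $x$ and using the sum rule, we see that $N\bnf{\beta+1}N'$. So $B(\kappa,T)\geq\beta+2$. This is $3d+1$ for successor $\kappa$, and $2d+1$ for limit $\kappa$.

Suppose that $d$ is a limit, and let $s_n$ be the children of the root of $\Theta$. By Lemmas~\ref{lem:concrete} and~\ref{lem:gadget}(1), there are trees $F_n\not\cong F'_n$, whose limbs are $s_n$-trees, with $F_n\bnf{r_n}F'_n$ and $F'_n\bnf{r_n}F_n$. Here the $r_n$ increase to $d$. Let $G_n\leq2^\omega$ be the group of finitely supported sequences vanishing below $n$, and let $g_n$ be the characteristic function of $n$. The cosets $g_n+G_n$ decrease and have empty intersection.

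For each $n$, give $N$ the limbs of $F_n$ at every position in $G_n$, and those of $F_n'$ at all other positions. Define $N'$ in the same way from the cosets $g_n+G_n$. An isomorphism would translate by an element of all these cosets, so $N\not\cong N'$. Translation by $g_m$ takes $G_n$ to $g_n+G_n$ for all $n\leq m$. By the sum rule, $N\bnf{r_m}N'$ for every $m$. Hence $N\bnf dN'$, and $B(\kappa,T)\geq d+1=2d+1$.
\end{proof}

In the last case, the obstruction to isomorphism is the parity of a finite set which can be moved away from any small set.

\begin{prop}\label{prop:parity}
If $\kappa$ is a limit cardinal and $d=\alpha+1\geq2$, some classifiable theory $T$ of depth $d$ has $B(\kappa,T)=2d+1$.
\end{prop}

\begin{proof}
A \emph{signed tree} $\varphi$ is a model of $T^*_\Theta$ together with a function $\varepsilon\colon P\to2$ taking both values infinitely often, where $P$ is the set of children of the root. Let $\mathbf N(\varphi)$ consist of the tree, without $\varepsilon$, and the following further data.
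\begin{itemize}
\item The $\mathbb F_2$-vector space $W$ with basis $P$. We view its elements as finite subsets of $P$.
\item A copy $X$ of $W$, regarded only as a $W$-torsor, with a predicate for the sets of even size.
\item The set $A=\Gamma\times P$, where $\Gamma$ is the free product of two-element groups $\{1,s_w\}$ for $w\in W$. It carries the action $(w,a)\mapsto s_wa$ and the projection
\[
A\to X\times P,\qquad(s_{w_1}\cdots s_{w_n},b)\mapsto(w_1+\dots+w_n,b).
\]
\item Predicates $Q_m$ on $A$, for $m\geq1$. The point $(1,b)$ satisfies $Q_m$ if and only if $\varepsilon(b)=1$. For $a$ over $(x,b)$, the truth values of $Q_m(a)$ and $Q_m(s_wa)$ differ if and only if $b\in w$ and $|w|\leq m$.
\end{itemize}
In each finite sublanguage, the isomorphisms between finite signed subtrees induce a back-and-forth system between these structures. So all $\mathbf N(\varphi)$ have the same theory $T$, and isomorphisms between signed subtrees induce elementary maps. Every small subset of $\mathbf N(\varphi)$ lies in the part built from a small subtree. Hence the relations $\bnf\beta$ pass from maps of signed trees to the induced maps.

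\begin{claim}
$\mathbf N(\varphi)\cong\mathbf N(\varphi')$ if and only if $\varphi'$ becomes isomorphic to $\varphi$ after a finite even number of sign changes.
\end{claim}

\begin{proof}[Proof of the claim]
The \emph{pattern} of $a\in A$ is the sequence of truth values of the $Q_m(a)$. For $a$ over $(x,b)$, it is eventually $\varepsilon(b)$ if $b\notin x$, and eventually $1-\varepsilon(b)$ if $b\in x$. Every sequence with that eventual value occurs over $(x,b)$. Indeed, if $b\in v\cap w$, $|v|=m$ and $|w|=m+1$, then $s_{v+w}s_ws_v$ preserves the fibre and changes only the $m$-th entry.

An isomorphism sends $\emptyset\in X$ to an even set $x$, so it preserves signs once those on $x$ have been changed. Conversely, given an even $x$ and such an isomorphism of trees, translate $X$ by $x$. Send each $(1,b)$ to a point with constant pattern in the corresponding fibre, and extend equivariantly.
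\end{proof}

Put $r=2\alpha$. Since $u_1\geq\theta=\kappa$, Lemma~\ref{lem:concrete} gives disjoint separated $r$-pairs $(t_i,D_i)_{i<\kappa}$ of rank $\alpha$. Let $\varphi$ have the following limbs for each $i$: $\kappa$ copies of $t_i$ with sign $0$, one copy of $t_i$ with sign $1$, and $\kappa$ copies of each member of $D_i$ with sign $1$. Let $\varphi_j$ be $\varphi$ without the copy of $t_j$ of sign $1$.

By the claim, all $\mathbf N(\varphi_j)$ are isomorphic. To turn $\varphi_0$ into a copy of $\varphi$, one must change the sign of exactly one copy of $t_0$, of an even number of copies of each other $t_i$, and of no other limb. So $\mathbf N(\varphi)\not\cong\mathbf N(\varphi_0)$. Each small subtree of $\varphi$ lies in some $\varphi_j$, and the identity on it witnesses $\varphi_j\bnf{r+1}\varphi$, by Lemma~\ref{lem:gadget}(2) and the sum rule. Thus $\mathbf N(\varphi)\bnf{r+2}\mathbf N(\varphi_0)$, and $B(\kappa,T)\geq2d+1$.

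\begin{claim}
${\cong^\kappa_T}\in\Sig{2d+1}$.
\end{claim}

\begin{proof}[Proof of the claim]
In any model of $T$, the set $P$ is linearly independent in $W$. The even elements of $X$ form a coset of the kernel of a linear form equal to $1$ on $P$. The group $\Gamma$ built from $W$ acts freely on $A$, and the rules for the projection and the $Q_m$ hold. Fix an even $x\in X$. Each $\Gamma$-orbit contains a point over some $(x,b)$, and it is determined up to isomorphism by $b$ and the pattern of that point.

The \emph{profile} of $b\in P$ consists of the isomorphism type of its limb and, for each pattern, the number of orbits containing a point over $(x,b)$ with that pattern. It follows that two models are isomorphic if and only if, for some even $x$ and $x'$, they agree on three kinds of cardinals: the number of $b$ with each profile, the codimension of the span of $P$, and the number of elements in no sort.

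As $\kappa$ is a limit, two cardinals at most $\kappa$ are equal if they bound the same cardinals $\mu<\kappa$. By induction, isomorphism of labelled trees of rank $\beta$ is therefore $\PI{2\beta}$. Equality of profiles is $\PI{2\alpha}$, since $\alpha\geq1$. So the above condition is $\PI{2d}$ for fixed $x$ and $x'$.
\end{proof}

Hence $B(\kappa,T)=2d+1$. By Theorem~\ref{thm:main}(1), $T$ is classifiable shallow, of some depth $d'$. Theorem~\ref{thm:upper} gives $2d+1\leq2d'+1$, and Theorem~\ref{thm:lower} then gives $2d'\leq2d+1$. So $d'=d$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Further results and open problems}\label{sec:further}

\subsection{Arbitrary languages}\label{sec:lang}

We hide the predicates $P_m$ behind many quantifiers without changing the depth. The idea goes back to Marker \cite{Ma89}. We use torsors so that the predicates stay hidden from quantifiers over small sets as well.

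\begin{proof}[Proof of Theorem~\ref{thm:lang}]
Let $T^+$ be the Morleyization of $T$. The two spaces of models have the same points, and the topology given by $T^+$ is finer. Each first-order formula defines a set of finite rank in $\Mod^\kappa_T$, so the basic open sets for $T^+$ are $\PI\omega$ there. By induction along the hierarchy,
\[
B(\kappa,T^+)\leq B(\kappa,T)\leq\omega+B(\kappa,T^+).
\]
It remains to attain $\omega+B^+(\kappa,d)$.

Let $V$ be an infinite $\mathbb F_2$-vector space. A \emph{tower} of height $0$ is a point, which is \emph{marked} or not according to a unary predicate. A tower of height $m+1$ is a point whose children form a $V$-torsor of towers of height $m$, at most one of them marked. It is called marked if none of its children is. Up to isomorphism over $V$, there is one marked tower $A_m$ and one unmarked tower $B_m$ of each height $m$.

Let $|V|=\kappa$, and consider only partial isomorphisms compatible with the identity on $V$. We claim that $A_m\bnf mB_m$ for $m\geq1$. Given a small subset of $A_m$, choose an equivariant bijection between the children of the two roots such that the marked child of $B_m$ corresponds to a child whose tower avoids that subset. All other corresponding children are isomorphic. This proves the claim for $m=1$. For $m>1$, use $A_{m-1}\bnf{m-1}B_{m-1}$ and the sum rule.

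Take the example from Section~\ref{sec:optimal} which attains $B^+(\kappa,d)$, in its language before Morleyization. Add a sort $V$. To each leaf and each $m$ attach a tower of height $m+1$, marked exactly when $P_m$ holds. Then delete the predicates $P_m$, which remain definable.

Isomorphisms of the old sorts and of $V$ lift to the towers. So the old sorts and $V$ are stably embedded and orthogonal, with no new structure. The towers are analysable in $V$ over the leaves. Hence, up to nonorthogonality, the only new regular type is the generic type of $V$, which has depth $0$. A constructible model over an independent pair is obtained from one for the old sorts and $V$ by successively adding points of torsors, whose types are isolated. Thus the new theory is complete and classifiable of depth $d$.

If $m\in x$, a leaf with label $x$ and its towers are now $\bnf{m+1}$ a leaf with label $x\setminus\{m\}$ and its towers. So each infinite $x$ gives an $\omega$-pair $(x,\{x\setminus\{m\}\mid m\in x\})$. Taking $\cc$ labels which are pairwise different modulo finite sets, we get $\cc$ disjoint separated pairs. Start the proof of Lemma~\ref{lem:concrete} with these pairs, using the same $V$ in all models. It then produces $(\omega+\rho_{k^+}(\beta))$-pairs. The constructions of nonisomorphic models in \eqref{eq:SS} and Propositions~\ref{prop:positions} and~\ref{prop:parity} are unchanged, except that each level $\xi$ becomes $\omega+\xi$. By Lemma~\ref{lem:vaught}, the rank is at least $\omega+B^+(\kappa,d)$.
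\end{proof}

\subsection{Theories of depth one}

We return to Morleyized theories. At depth $1$ the least rank is $0$, attained by uncountably categorical theories.

\begin{prop}
The greatest value of $B(\kappa,T)$ for classifiable $T$ of depth $1$ is $2$ if $\kappa>\cc$ is a limit cardinal, $4$ if $\kappa=\cc$ is a successor cardinal, and $3$ otherwise.
\end{prop}

\begin{proof}
The examples in \eqref{eq:SS} and Proposition~\ref{prop:positions} work for $\alpha=0$ and reach these values. Theorem~\ref{thm:upper} gives the upper bounds, except when $\kappa>\cc$ is a limit. In that case we show that $N\cong N'$ follows from a necessary $\PI2$ condition: any small subsets of $N$ and $N'$ lie in isomorphic small submodels.

Fix a countable $K\na N$. All blocks over $K$ in $N$ are countable components, so they have at most $\cc$ isomorphism types. Let $\mathcal S$ be the set of those types which have $\kappa$ independent copies in $N$. Let $A\supseteq K$ be a small set containing a maximal independent family of copies of each other type. Every block in $N$ independent from $A$ over $K$ then belongs to $\mathcal S$. Define $K'$, $\mathcal S'$ and $A'$ for $N'$ in the same way, and fix a cardinal $\mu$ with $|A|+|A'|<\mu<\kappa$.

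Choose isomorphic small submodels $M\supseteq A$ and $M'\supseteq A'$ containing $\mu$ independent copies of each member of $\mathcal S$ and $\mathcal S'$, respectively. Identify $M$ with $M'$, and let $C\subseteq M$ be a countable model containing $K\cup K'$. By Lemma~\ref{lem:dec}(2), $N$ is a sum over $K$ of $M$ and $\kappa$ copies of each member of $\mathcal S$. So it is a sum over $C$ of $M$ and $\kappa$ copies of each member of $\mathcal S_C=\{C\oplus_KL\mid L\in\mathcal S\}$.

Each member of $\mathcal S_C$ has $\mu$ independent copies over $C$ in $M$. Conversely, if a block over $C$ has $\mu$ such copies, one of them is independent from $A$ over $C$. By Lemma~\ref{lem:dec}(2) and weight one, this copy is $C\oplus_KL$ for a block $L$ over $K$. Then $L\ind KA$, so $L\in\mathcal S$. Thus $\mathcal S_C$ is determined by $M$, $C$ and $\mu$. The same description applies to $N'$, so $N\cong N'$.
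\end{proof}

\subsection{Individual theories}

For successor $\kappa>\cc$ and finite $d\geq2$, Theorem~\ref{thm:main} leaves at most four possible values for $B(\kappa,T)$. The gap reflects the different rates at which the number of blocks can grow with the depth. For the spectrum problem these rates were analysed in \cite{HHL00}.

\begin{question}
Let $\kappa>\cc$ be a successor cardinal and let $T$ be classifiable of finite depth. Can $B(\kappa,T)$ be computed from $\kappa$ and the local dividing lines of \cite{HHL00}?
\end{question}

\begin{question}
When $\kappa$ or $d$ is a limit, which model-theoretic property separates the theories of rank $2d$ from those of rank $2d+1$?
\end{question}

\end{document}
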